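\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The exact range of weights for averages of arithmetic functions}
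\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vartheta$ be an arithmetic function obeying a local limit law, such as the number of prime factors $\Omega(n)$. Bergelson, Reilly and Richter gave three asymptotic formulas for the averages
\[
\E^W_{n\leq N}f(\vartheta(n))=\frac1{W(N)}\sum_{n=1}^N\big(W(n)-W(n-1)\big)f(\vartheta(n))
\]
of a bounded function $f$, assuming that the law is Gaussian and that $W$ satisfies regularity and growth conditions. For each of the three formulas we find a necessary and sufficient condition on $W$. The weight is arbitrary, and the law may have any density. For Hardy field weights in their setting, the second formula holds exactly up to polynomial growth, and the third exactly when $\log W(x)=o(\sqrt x)$. We also characterize the weights for which the two sides of the third formula have the same limits. As an application, we answer their question on logarithmic equidistribution along $\Omega(n)$.
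\end{abstract}

\section{Introduction}

We write $\N=\{1,2,\dots\}$ and $\Delta W(n)=W(n)-W(n-1)$, with the convention $W(0)=0$.

\begin{definition}
A \emph{weight} is a non-decreasing unbounded sequence $W\colon\N\to(0,\infty)$, and $\sW$ is the class of all weights. We extend $W$ to $\R$ by linear interpolation, with $W=0$ on $(-\infty,0]$. For real $X>0$ put
\[
\nu_X=\frac{W'1_{[0,X]}}{W(X)},\qquad \E^W_{n\leq X}f(n)=\int_0^X f(\lceil x\rceil)\,\nu_X(x)\,dx .
\]
For $X=N\in\N$ this average is $W(N)^{-1}\sum_{n\leq N}\Delta W(n)f(n)$. We omit $W$ from the notation when $W(n)=n$.
\end{definition}

Finitely many values of $W$ affect these averages only by $o(1)$, so functions such as $\log\log n$ also count as weights. This paper determines the weights for which $\E^W_{n\leq N}f(\vartheta(n))$ can be computed from a local limit law for $\vartheta$, and those for which the result is again a weighted average of $f$.

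To describe the laws, fix a probability density $\psi$ on $\R$ and a $C^1$ function $\sigma\colon\R\to[1,\infty)$ with $\sigma(x)\to\infty$ and $\sigma'(x)\to0$ as $x\to+\infty$. Only large $x$ matter, and we take $\sigma=1$ on $(-\infty,0]$. Set
\[
\gamma_x(k)=\int_{k-1}^k\psi\Big(\frac{y-x}{\sigma(x)}\Big)\frac{dy}{\sigma(x)},\qquad
\Gamma_xf=\sum_{k\in\N}\gamma_x(k)f(k).
\]
For a non-decreasing unbounded $L\colon[1,\infty)\to(0,\infty)$, let $\sA(L)$ be the set of all $\vartheta\colon\N\to\N$ with
\begin{equation}\label{law}
\lim_{N\to\infty}\sum_{k\in\N}\bigg|\frac{|\{n\leq N:\vartheta(n)=k\}|}{N}-\gamma_{L(N)}(k)\bigg|=0 .
\end{equation}
We speak of the \emph{Gaussian case} when $\psi$ is the standard normal density. Bergelson, Reilly and Richter \cite{BRR} study the Gaussian case with $\sigma(x)=\sqrt x$. There $\Gamma_xf$ agrees up to $o(1)$ with their parity-neutral binomial mean $\E^{2\mathrm{bin}}_{n\leq\lfloor x\rfloor}f(n)$; see \cite[Section~2]{BRR}. The following examples are Gaussian, with $\sigma(x)=\tau\sqrt x$ for large $x$.
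\begin{itemize}
\item The number of prime factors of $n$, counted with multiplicity ($\Omega$) or without ($\omega$), satisfies \eqref{law} with $L(x)=\log\log x$ and $\tau=1$. So does $\Omega$ along the squarefree numbers \cite{Erdos}.
\item The base $q$ digit sum $s_q(n)$ satisfies \eqref{law} with $L(x)=\frac{q-1}2\log_qx$ and $\tau^2=\frac{q+1}6$. This is the local limit theorem for independent digits, applied to long $q$-adic blocks in $[0,N]$.
\item Drmota, Mauduit and Rivat \cite[Theorem~1.1]{DMR} proved that for $k$ coprime to $q-1$, the proportion of primes $p\leq x$ with $s_q(p)=k$ is $\frac{q-1}{\varphi(q-1)}$ times the normal density of the previous example, up to $O((\log x)^{-1+\eps})$. Let $r(k)$ count the positive integers up to $k$ coprime to $q-1$, and let $p_n$ be the $n$-th prime. Then $r(s_q(p_n))$ satisfies \eqref{law} with $L(x)=\frac{\varphi(q-1)}2\log_qx$ and $\tau^2=\frac{\varphi(q-1)(q+1)}{6(q-1)}$.
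\end{itemize}
Digit sums are also listed in \cite{BRR}, but the constants in $L$ and $\sigma$ and the relabelling $r$ cannot be omitted. For instance, $s_3(p)$ is odd for every prime $p>2$.

Call $L$ \emph{slow} if $L(2N)-L(N)=o(\sigma(L(N)))$. Call $L$ \emph{smooth} if, for large $x$, it is $C^2$, $L'(x)>0$, and $xL''(x)/L'(x)$ is bounded. In the Gaussian case neither property restricts $\vartheta$.

\begin{proposition}\label{prop_L}
If $L$ is slow then $\sA(L)\neq\emptyset$, and $\sA(L)=\sA(L_1)$ for some slow and smooth $L_1$. In the Gaussian case, $\sA(L)\ne\emptyset$ implies that $L$ is slow.
\end{proposition}

Our conditions on $W$ measure how much $\nu_N$ is changed by a moving average.

\begin{definition}
For a positive function $s$ on $(0,\infty)$ put
\[
M_sv(x)=\frac1{2s(x)}\int_{x-s(x)}^{x+s(x)}v(y)\,dy,\qquad
\osc(W,s)=\limsup_{N\to\infty}\int_0^\infty|M_s\nu_N-\nu_N|\,dx .
\]
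A weight $W$ is \emph{regular} if $\osc(W,\eps x)\to0$ as $\eps\to0$. It is \emph{flat} if $\osc(W,\sigma)=0$.
\end{definition}

Here is our main theorem. A formula is said to \emph{hold for} $\vartheta$ if its error term tends to $0$ as $N\to\infty$, uniformly over all $f\colon\N\to\C$ with $\|f\|_\infty\leq1$. By $W\circ L$ we mean the weight $n\mapsto W(L(n))$.

\begin{theorem}\label{thm_main}
Let $L$ be slow and let $W\in\sW$.
\begin{enumerate}
\item The formula
\begin{equation}\label{A}
\E^W_{n\leq N}f(\vartheta(n))=\Gamma_{L(N)}f+o(1)
\end{equation}
holds for every $\vartheta\in\sA(L)$ if and only if $W$ is regular and
\begin{equation}\label{conc}
\lim_{N\to\infty}\E^W_{n\leq N}\min\Big\{1,\frac{L(N)-L(n)}{\sigma(L(N))}\Big\}=0 .
\end{equation}
\item The formula
\begin{equation}\label{B}
\E^W_{n\leq N}f(\vartheta(n))=\E^W_{n\leq N}\Gamma_{L(n)}f+o(1)
\end{equation}
holds for every $\vartheta\in\sA(L)$ if and only if $W$ is regular. If $W$ is not regular, then there are $\vartheta_1,\vartheta_2\in\sA(L)$ with $\E^W_{n\leq N}\big((-1)^{\vartheta_1(n)}-(-1)^{\vartheta_2(n)}\big)\not\to0$.
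\item The formula
\begin{equation}\label{C}
\E^{W\circ L}_{n\leq N}f(\vartheta(n))=\E^W_{n\leq L(N)}f(n)+o(1)
\end{equation}
holds for every $\vartheta\in\sA(L)$ if and only if $W$ is flat and $W\circ L$ is regular. If $L$ is smooth, flatness alone is necessary and sufficient. If in addition $xL'(x)$ is bounded, flatness is necessary and sufficient for each individual $\vartheta\in\sA(L)$.
\end{enumerate}
\end{theorem}

By part~2, the law \eqref{law} does not determine the averages at all when $W$ is not regular. The last sentence of part~3 applies to all the examples above. In particular, it lists every weight for which \eqref{C} is true for $\Omega$ itself. None of the conditions involves $\psi$.

Let $\sW^*$ be the class of weights for which $N\Delta^2W(N)/\Delta W(N)$ has a finite or infinite limit. Theorem~1.2 of \cite{BRR} gives \eqref{A} for $W(N)=N$, and \eqref{B} for $W\in\sW^*$ with $\log W(N)=o(\log N)$. Its third part concerns \eqref{C} for $W\in\sW^*$ and is discussed in Remark~\ref{rem}. Many weights outside $\sW^*$ satisfy our conditions. For example, $\Delta W(n)=2+\sin\log n$ gives a regular weight, and $\Delta W(n)=2+\sin n^{1/3}$ a flat one when $\sigma(x)=\sqrt x$. For weights in $\sW^*$ or in a Hardy field (a field of germs at $+\infty$ closed under differentiation), the conditions become growth thresholds.

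\begin{corollary}\label{cor_hardy}
Let $\sigma(x)=\tau\sqrt x$ for large $x$, and let $L$ be slow and smooth.
\begin{enumerate}[label=(\roman*)]
\item For $W\in\sW^*$, formula \eqref{B} holds for every $\vartheta\in\sA(L)$ if and only if $W$ has polynomial growth.
\item For a Hardy field weight $W$, formula \eqref{C} holds for every $\vartheta\in\sA(L)$ if and only if $\log W(x)=o(\sqrt x)$.
\item Let $W$ be a Hardy field weight with $\log W(x)\sim2\lambda\sqrt x/\tau$, where $0<\lambda<\infty$, and put $e_\lambda(y)=\lambda e^{\lambda y}1_{y<0}$. For every $\vartheta\in\sA(L)$, the left side of \eqref{C} equals, up to $o(1)$, the mean $\Gamma_{L(N)}f$ formed with $\psi*e_\lambda$ in place of $\psi$. The largest error in \eqref{C} over $\|f\|_\infty\leq1$ tends to $\|\psi*e_\lambda-e_\lambda\|_{L^1}>0$.
\end{enumerate}
\end{corollary}

Thus, for $0<\beta<1$, the formula
\begin{equation}\label{beta}
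\E^{\exp((\log\log n)^\beta)}_{n\leq N}f(\Omega(n))=\E^{\exp(n^\beta)}_{n\leq\log\log N}f(n)+o(1)
\end{equation}
holds if and only if $\beta<1/2$.

\begin{remark}\label{rem}
In \cite{BRR}, formula \eqref{C} is stated for $W\in\sW^*$ with $\log W(N)=o(N)$ and $\log W(L(N))=o(\log N)$, and for $L$ with increments eventually in $\{0,1\}$. That statement needs two corrections.

First, for such $L$ the weight $W\circ L$ is carried by a set of density zero, so it is never regular (Proposition~\ref{prop_regular}). One has to use a smooth $L$, as the $\log\log$ example in \cite{BRR} does.

Second, the growth condition is too weak, as \eqref{beta} with $\beta=2/3$ shows. The proof in \cite{BRR} applies a lemma of Boshernitzan \cite[Lemma~3.4]{BRR} to $W$ itself, which requires $\log W(N)=o(\log N)$. The case $W(N)=N$ is covered by \cite[Corollary~4.3]{BRR}. The true threshold is $\log W(N)=o(\sqrt N)$, and for smooth $L$ no hypothesis on $W\circ L$ is needed.
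\end{remark}

In parts 1 and 2 of Theorem~\ref{thm_main}, necessity refers to the class $\sA(L)$. For one particular function and a superpolynomial weight, \eqref{B} is a question about short intervals, which we do not treat. For $\Omega$ it includes cancellation of the Liouville function in intervals of length about $W/W'$; compare \cite{MT}.

\subsection*{Applications to limits and equidistribution}

In applications one often needs only that the two sides of \eqref{C} have the same limits. This holds for more weights, and we can characterize them too. Call $W$ \emph{tame} if $\osc(W,\eps\sigma)\to0$ as $\eps\to0$.

\begin{theorem}\label{thm_limits}
In the Gaussian case, let $\vartheta\in\sA(L)$ and let $W\in\sW$ be such that $W\circ L$ is regular. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For all bounded $f\colon\N\to\C$ and all $\ell\in\C$,
\[
\lim_{N\to\infty}\E^{W\circ L}_{n\leq N}f(\vartheta(n))=\ell\quad\Longleftrightarrow\quad\lim_{N\to\infty}\E^W_{n\leq N}f(n)=\ell .
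\]
\item $W$ is tame and
\begin{equation}\label{partflat}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\int_{\{0\leq x\leq N:\ \sigma(x)W'(x)\leq\delta W(x)\}}|M_\sigma\nu_N-\nu_N|\,dx=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{partflat} asks for flatness only where $W$ grows slowly. When $L$ is smooth, tameness already implies that $W\circ L$ is regular (Lemma~\ref{lem_comp}). For Hardy field weights and $\sigma(x)=\tau\sqrt x$, condition (ii) means $\log W(x)=O(\sqrt x)$; see Section~\ref{sec6}.

A real sequence $(x_n)$ is \emph{$W$-equidistributed} if $\E^W_{n\leq N}e^{2\pi imx_n}\to0$ for all $m\in\Z\setminus\{0\}$.

\begin{corollary}\label{cor_ud}
In the Gaussian case with $\sigma(x)=\tau\sqrt x$ for large $x$, let $\vartheta\in\sA(L)$ and let $(x_n)$ be any real sequence.
\begin{enumerate}[label=(\roman*)]
\item Let $W$ be a Hardy field weight with $W\circ L$ regular. Put $W_0=W$ if $\log W(x)=o(\sqrt x)$, and $W_0(x)=e^{\sqrt x}$ otherwise. Then $(x_{\vartheta(n)})$ is $(W\circ L)$-equidistributed if and only if $(x_n)$ is $W_0$-equidistributed.
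\item Let $W$ be a regular weight satisfying \eqref{conc}. Then $(x_{\vartheta(n)})$ is $W$-equidistributed if and only if $(x_n)$ is $e^{\sqrt x}$-equidistributed.
\end{enumerate}
\end{corollary}

For Hardy field sequences $(x_n)$ of polynomial growth, the resulting conditions can be checked with the weighted equidistribution criterion of Reilly and Bergelson--Reilly \cite{Rei2,BR}.

It is asked after \cite[Theorem~1.6]{BRR} whether, for Hardy field functions $h$ of polynomial growth, equidistribution of $h(n)$ is equivalent to logarithmic equidistribution of $h(\Omega(n))$. The answer is no, as expected there. For $L=\log\log$, both $W(n)=n$ and $W(n)=\log n$ fall under (ii). So logarithmic and ordinary equidistribution along $\Omega$ coincide (compare \cite[Section~2]{CR}), and $h(x)=x^{1/3}$ is a counterexample.

Several of our tools have a long history. The connection between $\Omega$ and Borel summability goes back to Tenenbaum \cite{Ten}. The connection between Gaussian means and weights such as $e^{\sqrt x}$ is classical; see Bingham and Tenenbaum \cite{BT}. Thus the Ces\`aro case of Corollary~\ref{cor_ud}(ii) is essentially known. Recent comparison theorems for limits of weighted averages are in \cite{Rei1,Rei2,BR}, and double-logarithmic averages along $\Omega$ were studied by Loyd and Mondal \cite{LM}. Our change of variables is the one behind Beurling's Tauberian theorem \cite[Chapter~IV]{Kor}, and Lemma~\ref{lem_CD} is a form of the Choquet--Deny theorem \cite{CD}.

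\subsection*{Structure of the paper}

Section~\ref{sec2} introduces a change of variables that turns $\Gamma_x$ into a convolution, constructs random members of $\sA(L)$, and proves Proposition~\ref{prop_L}. Section~\ref{sec3} identifies the regular weights as those that preserve Ces\`aro limits of bounded sequences, and deduces parts 1 and 2 of Theorem~\ref{thm_main}. Part 3 is proved in Section~\ref{sec4}, Theorem~\ref{thm_limits} in Section~\ref{sec5}, and the two corollaries in Section~\ref{sec6}.

\section{Proof of Proposition~\ref{prop_L}}\label{sec2}

We begin with notation used in all the proofs. We write $\|\cdot\|$ for the $L^1(\R)$ norm and $\ip vF=\int vF$. An error $o(1)$ in an identity between densities refers to this norm. Sequences are identified with functions that are constant on the \emph{cells} $(k-1,k]$, and $P$ is the operator that averages a function over each cell. For $h\in L^1(\R)$ let
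\[
h^{[x]}(y)=\frac1{\sigma(x)}\,h\Big(\frac{y-x}{\sigma(x)}\Big),
\]
so that $\gamma_x=P\psi^{[x]}$. Put $\chi_\eps=\frac1{2\eps}1_{[-\eps,\eps]}$ and $\chi=\chi_1$.

Since $\sigma(x)=o(x)$, the function $\Phi(x)=\int_0^xdt/\sigma(t)$ is an increasing $C^2$ diffeomorphism of $\R$. We put $\Lambda=\Phi\circ L$, and define an isometry $v\mapsto\Phi_*v$ of $L^1(\R)$ by $(\Phi_*v)(\Phi(x))=\sigma(x)v(x)$. From $\sigma'\to0$ we get, locally uniformly in $y$ as $x\to\infty$,
\begin{equation}\label{selfneg}
\frac{\sigma(x+y\sigma(x))}{\sigma(x)}\to1,\qquad \phi_x(y):=\Phi(x+y\sigma(x))-\Phi(x)\to y .
\end{equation}

\begin{lemma}\label{lem_straight}
For $h\in L^1(\R)$, as $x\to\infty$,
\[
\Phi_*h^{[x]}=h(\cdot-\Phi(x))+o(1),\qquad Ph^{[x]}=h^{[x]}+o(1),\qquad h^{[x]}(\cdot+1)=h^{[x]}+o(1).
\]
\end{lemma}

\begin{proof}
Each error is linear in $h$ and has norm at most $2\|h\|$, so we may take $h$ continuous with compact support. The first error has norm $\int|h(y)-h(\phi_x(y))\phi_x'(y)|\,dy$, which tends to $0$ by \eqref{selfneg}. The other two tend to $0$ because $h$ is uniformly continuous and $\sigma(x)\to\infty$.
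\end{proof}

In particular, $\gamma_x$ gives mass $\frac12+o(1)$ to the even integers, and $\|\gamma_x-\gamma_{x'}\|\to0$ when $x\to\infty$ and $\Phi(x)-\Phi(x')\to0$. It is also clear that $\sup_k\gamma_x(k)\to0$ and that $\gamma_x$ gives mass $1-o(1)$ to $[1,2x]$.

By \eqref{selfneg}, $L$ is slow if and only if $\Lambda(2N)-\Lambda(N)\to0$. In that case $L(2N)\sim L(N)$, so $L(N)=N^{o(1)}$, and
\begin{equation}\label{slowgamma}
\max_{\eps N\leq n\leq N}\|\gamma_{L(n)}-\gamma_{L(N)}\|\to0\qquad\text{for every }\eps>0 .
\end{equation}
Call a bounded sequence $(a_n)$ \emph{null} if $\E_{n\leq N}a_n\to0$.

\begin{lemma}\label{lem_random}
Let $L$ be slow and let $(a_n)$ be a null sequence in $[-1,1]$. There is a random function $\vartheta$, almost surely in $\sA(L)$, such that $(-1)^{\vartheta(n)}$ has expectation $a_n$ for every $n$.
\end{lemma}

\begin{proof}
For large $n$, let $\pi_n^+$ and $\pi_n^-$ be $\gamma_{L(n)}$ conditioned on the even and on the odd integers of $[1,2L(n)]$. For the remaining $n$, use the point masses at $2$ and $1$. Choose the values $\vartheta(n)$ independently, with laws
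\[
\pi_n=\tfrac{1+a_n}2\,\pi_n^++\tfrac{1-a_n}2\,\pi_n^- .
\]
The expectations are as required. Up to $o(1)$ in norm, $\pi_n(k)$ equals $(1+(-1)^ka_n)\gamma_{L(n)}(k)$. Hence $\E_{n\leq N}\pi_n=\gamma_{L(N)}+o(1)$ by \eqref{slowgamma}.

By Hoeffding's inequality, the frequency of a given value $k$ among $\vartheta(1),\dots,\vartheta(N)$ is within $N^{-1/4}$ of $\E_{n\leq N}\pi_n(k)$, except with probability at most $2e^{-2\sqrt N}$. Only $N^{o(1)}$ values can occur. The Borel--Cantelli lemma now gives \eqref{law} almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_L}]
Let $L$ be slow. Lemma~\ref{lem_random} with $a_n=0$ shows that $\sA(L)\neq\emptyset$. The function $\xi(t)=\Lambda(\lceil e^t\rceil)$ is non-decreasing, and $\xi(t+1)-\xi(t)\to0$. Let $\xi_1=h*\xi$, where $h(t)=1/(\pi\cosh t)$. Then $\xi_1-\xi\to0$ at $+\infty$, and $\xi_1'=h*d\xi$ is positive and bounded. Moreover $|\xi_1''|\leq\xi_1'$, because $|h'|\leq h$. Put $L_1(x)=\Phi^{-1}(\xi_1(\log x))$. Since $\Phi(L_1(N))-\Phi(L(N))\to0$, the function $L_1$ is slow and $\sA(L_1)=\sA(L)$. It is smooth because, with $t=\log x$,
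\[
\frac{xL_1''(x)}{L_1'(x)}=\sigma'(L_1(x))\,\xi_1'(t)+\frac{\xi_1''(t)}{\xi_1'(t)}-1 .
\]

Now let $\psi$ be Gaussian and $\vartheta\in\sA(L)$. The distribution of $\vartheta$ on $[1,N]$ is at most twice its distribution on $[1,2N]$. With $d_N=\Lambda(2N)-\Lambda(N)\geq0$, Lemma~\ref{lem_straight} therefore gives $D(d_N)\to0$, where
\[
D(d)=\int\max\{0,\psi(y+d)-2\psi(y)\}\,dy .
\]
The function $D$ is continuous and tends to $1$ at infinity. It is positive for $d>0$, since $\psi(y+d)/\psi(y)$ is unbounded. Hence $d_N\to0$.
\end{proof}

\section{Proof of formulas \eqref{A} and \eqref{B}}\label{sec3}

In this section we prove parts 1 and 2 of Theorem~\ref{thm_main}. Both rest on the following description of regular weights.

\begin{proposition}\label{prop_regular}
A weight $W$ is regular if and only if $\E^W_{n\leq N}a_n\to0$ for every null sequence $(a_n)$.
\end{proposition}

We derive it from a lemma on the real line, proved by the gliding hump method. Say that a bounded measurable function $F$ \emph{fades} if $\int_u^{u+t}F\to0$ as $u\to+\infty$ for every $t>0$. Equivalently, $F(u+\cdot)\to0$ in the weak-$*$ topology of $L^\infty(\R)$.

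\begin{lemma}\label{lem_hump}
Let $v_j$ be probability densities with $\int_{-\infty}^Rv_j\to0$ for every $R$. Then $\ip{v_j}F\to0$ for every fading $F$ if and only if
\begin{equation}\label{equicont}
\lim_{\eps\to0}\limsup_{j\to\infty}\|\chi_\eps*v_j-v_j\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $F$ fades then $\chi_\eps*F\to0$ at $+\infty$. So \eqref{equicont} is sufficient, because
\[
|\ip{v_j}F|\leq|\ip{v_j}{\chi_\eps*F}|+\|F\|_\infty\|\chi_\eps*v_j-v_j\| .
\]
Suppose that \eqref{equicont} fails. Then we can choose $c>0$, numbers $\eps_i\to0$, increasing indices $j_i$, and bounded intervals $I_i$, each at least one unit to the right of the previous one, such that
\[
\|\chi_{\eps_i}*v_{j_i}-v_{j_i}\|>c,\qquad\int_{I_i}v_{j_i}>1-c/8 .
\]
Let $S_i$ be the sign of $\chi_{\eps_i}*v_{j_i}-v_{j_i}$, and put $F_i=\chi_{\eps_i}*S_i-S_i$. Then $|F_i|\leq2$ and $\ip{v_{j_i}}{F_i}>c$. For every bounded interval $I$ we have $|\int_IF_i|\leq\|\chi_{\eps_i}*1_I-1_I\|\leq2\eps_i$. Hence $F=\sum_iF_i1_{I_i}$ fades, while $\ip{v_{j_i}}F>c/2$.
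\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_regular}]
Put $v_N(t)=e^t\nu_N(e^t)$. Then
\[
e^t(M_{\eps x}\nu_N)(e^t)=\frac1{2\eps}\int_{\log(1-\eps)}^{\log(1+\eps)}v_N(t+y)\,dy,
\]
which differs from $\chi_\eps*v_N$ by $O(\eps)$ in norm. So $W$ is regular if and only if $(v_N)$ satisfies \eqref{equicont}.

To a bounded measurable $F$ associate $a_n=\int_{n-1}^nF(\log x)\,dx$. Every bounded sequence arises in this way, and $\E^W_{n\leq N}a_n=\ip{v_N}F$. By Lemma~\ref{lem_hump}, it remains to check that $F$ fades if and only if $A(X)=\int_0^XF(\log x)\,dx$ is $o(X)$. The two implications follow from
\[
\frac{A(e^u)}{e^u}=\int_{-\infty}^0F(u+y)e^y\,dy,\qquad
\int_u^{u+t}F=\Big[\frac{A(x)}x\Big]_{e^u}^{e^{u+t}}+\int_{e^u}^{e^{u+t}}\frac{A(x)}{x^2}\,dx .\qedhere
\]
\end{proof}

Each of \eqref{A}, \eqref{B} and \eqref{C} says that a certain sequence in $\ell^1(\N)$ tends to $0$ in norm. By Schur's theorem, weakly convergent sequences in $\ell^1$ converge in norm. It is therefore enough to verify these formulas for each fixed bounded $f$.

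\begin{proof}[Proof of part 2 of Theorem~\ref{thm_main}]
For $\vartheta\in\sA(L)$ and bounded $f$, the sequence
\begin{equation}\label{an}
a_n=f(\vartheta(n))-\Gamma_{L(n)}f
\end{equation}
is null, by \eqref{law} and \eqref{slowgamma}. If $W$ is regular, Proposition~\ref{prop_regular} gives \eqref{B}.

If $W$ is not regular, there is a null sequence $(b_n)$ in $[-1,1]$ with $\E^W_{n\leq N}b_n\not\to0$. Apply Lemma~\ref{lem_random} to $(b_n)$ and to the zero sequence, obtaining $\vartheta_1$ and $\vartheta_2$. The bounded random variables $\E^W_{n\leq N}((-1)^{\vartheta_1(n)}-(-1)^{\vartheta_2(n)})$ have expectations $\E^W_{n\leq N}b_n$. By dominated convergence, with positive probability they do not tend to $0$. This gives the required pair, and \eqref{B} fails for at least one of its members.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm_main}]
The right side of \eqref{A} does not depend on $\vartheta$, so regularity is necessary by part~2. Assume that $W$ is regular, and put $d_{n,N}=\Lambda(N)-\Lambda(n)\geq0$ for $n\leq N$. By \eqref{B} and Lemma~\ref{lem_straight}, formula \eqref{A} is equivalent to
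\begin{equation}\label{mix}
\|\E^W_{n\leq N}\psi(\cdot+d_{n,N})-\psi\|\to0 .
\end{equation}
By \eqref{selfneg}, condition \eqref{conc} says that $\E^W_{n\leq N}1_{d_{n,N}>\eps}\to0$ for every $\eps>0$. This implies \eqref{mix}, since translation is continuous in $L^1$. Conversely, pairing \eqref{mix} with $\arctan$ gives $\E^W_{n\leq N}H(d_{n,N})\to0$, where
\[
H(d)=\int\psi(y)\big(\arctan y-\arctan(y-d)\big)\,dy .
\]
As $H(0)=0$ and $H$ is strictly increasing, \eqref{conc} follows.
\end{proof}

\section{Proof of formula \eqref{C}}\label{sec4}

We now prove part 3 of Theorem~\ref{thm_main}. The idea is that in the variable $u=\Phi(x)$, formula \eqref{C} says that the weight is almost invariant under convolution with $\psi$, and this property does not depend on $\psi$. Throughout, $L$ is slow. Put
\[
V=W\circ\Phi^{-1},\qquad w=V',\qquad\rho_U=\frac{w1_{[0,U]}}{V(U)},
\]
so that $\Phi_*\nu_X=\rho_{\Phi(X)}$. For a probability density $h$ let $K_h\nu_X=\int h^{[x]}\nu_X(x)\,dx$. The mass of $\nu_X$ escapes to infinity, so Lemma~\ref{lem_straight} gives
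\begin{equation}\label{K}
\Phi_*K_h\nu_X=h*\rho_{\Phi(X)}+o(1),\qquad PK_h\nu_X=K_h\nu_X+o(1).
\end{equation}
Since $\Lambda(n)-\Lambda(n-1)\to0$, we have $\gamma_{L(n)}=\psi^{[x]}+o(1)$ uniformly for $L(n-1)\leq x\leq L(n)$. Integrating against $W'(x)$ and summing over $n$ yields
\begin{equation}\label{subst}
\E^{W\circ L}_{n\leq N}\gamma_{L(n)}=K_\psi\nu_{L(N)}+o(1).
\end{equation}

Next, $M_{\eps\sigma}\nu_X=\int m_x\,\nu_X(x)\,dx$, where $m_x(y)=1_{|y-x|\leq\eps\sigma(y)}/(2\eps\sigma(y))$. As $x\to\infty$, we have $\sigma(y)\sim\sigma(x)$ uniformly on the supports of $m_x$ and $\chi_\eps^{[x]}$, so $m_x=\chi_\eps^{[x]}+o(1)$. Also $\|m_x\|$ is bounded for bounded $x$. Hence, for each $\eps>0$,
\begin{equation}\label{M}
\Phi_*M_{\eps\sigma}\nu_X=\chi_\eps*\rho_{\Phi(X)}+o(1),\qquad
\osc(W,\eps\sigma)=\limsup_{N\to\infty}\|\chi_\eps*\rho_{\Phi(N)}-\rho_{\Phi(N)}\| .
\end{equation}

\begin{lemma}\label{lem_CD}
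Let $h_1,h_2$ be probability densities and $\eps>0$. There is $\delta>0$ such that $\|v\|\leq1$ and $\|h_1*v-v\|\leq\delta$ imply $\|h_2*v-v\|\leq\eps$.
\end{lemma}

\begin{proof}
It suffices to show that if $\|v_j\|\leq1$ and $\|h_1*v_j-v_j\|\to0$, then $\|(h_2-h_1)*v_j\|\to0$. The set $\{g\in L^1(\R):\|g*v_j\|\to0\}$ is a closed ideal, and it contains $g*h_1-g$ for every $g\in L^1(\R)$. Since $|\widehat{h_1}|<1$ away from $0$, the Fourier transforms of its members have no common zero other than $0$. Such an ideal contains every function of integral zero, because a point is a set of spectral synthesis \cite[Section~7.2]{Rud}. In particular, it contains $h_2-h_1$.
\end{proof}

By \eqref{M} and Lemma~\ref{lem_CD}, flat weights are tame. Call a non-decreasing sequence $U_j\to\infty$ \emph{fine} if $U_{j+1}-U_j\to0$. Both $\Phi(N)$ and $\Lambda(N)$ are fine.

\begin{lemma}\label{lem_fine}
Suppose that $v_j=\rho_{U_j}$ satisfies \eqref{equicont} for some fine sequence $(U_j)$. Then there is $C\geq1$ with
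\begin{equation}\label{doubling}
V(U+1)\leq CV(U)\qquad(U\geq1),
\end{equation}
and $\|\rho_U-\rho_{U'}\|\to0$ whenever $U\to\infty$ and $U-U'\to0$.
\end{lemma}

\begin{proof}
To the right of $U$, the density $\rho_U$ vanishes, while $\chi_\eps*\rho_U$ has mass at least $\frac14(1-V(U-\eps/2)/V(U))$. For large $U$, the interval $[U-\eps/4,U]$ lies in some $[U_j-\eps/2,U_j]$. Therefore
\[
\lim_{\eps\to0}\liminf_{U\to\infty}\frac{V(U-\eps/4)}{V(U)}=1 .
\]
This gives \eqref{doubling}. It also gives the second claim, since $\|\rho_U-\rho_{U'}\|=2(1-V(U')/V(U))$ for $U'\leq U$.
\end{proof}

Under the hypothesis of the lemma, and in particular for tame $W$, we may therefore let $U\to\infty$ in $\rho_U$ through the reals or along any fine sequence, with the same result.

\begin{lemma}\label{lem_flat}
Suppose that $U_j=\Phi(X_j)$ is fine. Then $\|K_\psi\nu_{X_j}-P\nu_{X_j}\|\to0$ if and only if $W$ is flat.
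\end{lemma}

\begin{proof}
The densities $\nu_X$ and $P\nu_X$ agree outside the cell containing $X$, and they give that cell the same mass. The density $K_\psi\nu_X$ gives it mass $o(1)$. So if $K_\psi\nu_{X_j}$ is within $o(1)$ of one of $\nu_{X_j}$ and $P\nu_{X_j}$, it is within $o(1)$ of both. By \eqref{K}, the stated condition is thus equivalent to $\|\psi*\rho_{U_j}-\rho_{U_j}\|\to0$. By Lemma~\ref{lem_CD}, we may replace $\psi$ here by $\chi$ or by any $\chi_\eps$. Lemma~\ref{lem_fine} then shows that the condition does not depend on the fine sequence. For $U_j=\Phi(j)$ it is flatness, by \eqref{M}.
\end{proof}

To handle smooth $L$ we need one more estimate. Let $G$ be $C^2$ for large $x$, with $G'>0$ and with $xG'$ and $xG''/G'$ bounded. For a null sequence $(a_n)$ we have $\int_0^xa_{\lceil y\rceil}dy=o(x)$, so integration by parts gives
\begin{equation}\label{parts}
\int_\alpha^\beta a_{\lceil x\rceil}G'(x)\,dx=o\big(1+G(\beta)-G(\alpha)\big)\qquad\text{as }\alpha\to\infty,\text{ uniformly in }\beta\geq\alpha .
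\end{equation}

\begin{lemma}\label{lem_comp}
If $L$ is slow and smooth and $W$ is tame, then $W\circ L$ is regular.
\end{lemma}

\begin{proof}
By smoothness, $L'$ varies by a bounded factor on $[N,2N]$. On this interval we therefore have $xL'(x)=O(L(2N)-L(N))=o(\sigma(L(x)))$. Thus $x\Lambda'\to0$, and
\[
x\Lambda''/\Lambda'=xL''/L'-\sigma'(L)\,x\Lambda'
\]
is bounded. Given a null sequence $(a_n)$, define $F(\Lambda(x))=a_{\lceil x\rceil}$ for large $x$, and $F=0$ elsewhere. By \eqref{parts} with $G=\Lambda$, the function $F$ fades. A change of variables and Lemmas~\ref{lem_hump} and~\ref{lem_fine} give
\[
\E^{W\circ L}_{n\leq N}a_n=\ip{\rho_{\Lambda(N)}}F+o(1)\to0 .
\]
Now apply Proposition~\ref{prop_regular}.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{thm_main}]
The right side of \eqref{C} is $\ip{P\nu_{L(N)}}f$, which does not depend on $\vartheta$. By part~2, regularity of $W\circ L$ is necessary. If $W\circ L$ is regular, then \eqref{B} and \eqref{subst} show that \eqref{C} is equivalent to $\|K_\psi\nu_{L(N)}-P\nu_{L(N)}\|\to0$. This is flatness, by Lemma~\ref{lem_flat}. For smooth $L$, flatness implies regularity of $W\circ L$ by Lemma~\ref{lem_comp}.

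Finally, let $L$ be smooth with $xL'(x)$ bounded, and let $W$ be any weight for which \eqref{C} holds for a single $\vartheta\in\sA(L)$. For large $k\in\N$ put $x_k=L^{-1}(k)$ and $N_k=\lfloor x_k\rfloor$. Since $L'\to0$, we have $0\leq k-L(N_k)\to0$. Linearity of $W$ on $[k-1,k]$ then gives $W(L(N_k))\sim W(k)$. On $(x_{j-1},x_j)$ the derivative of $W(L(x))$ is $\Delta W(j)L'(x)$. Applying \eqref{parts} with $G=L$ to the sequence \eqref{an}, we obtain for a fixed large $j_0$
\[
\sum_{n\leq N_k}\Delta(W\circ L)(n)\,a_n=O(1)+\sum_{j=j_0}^k\Delta W(j)\int_{x_{j-1}}^{\min\{x_j,N_k\}}a_{\lceil x\rceil}L'(x)\,dx=o(W(k)).
\]
So \eqref{B} holds for the weight $W\circ L$ along $N=N_k$, uniformly in $f$ by Schur's theorem. Together with \eqref{subst} and \eqref{C}, this gives $\|K_\psi\nu_{L(N_k)}-P\nu_{L(N_k)}\|\to0$. The sequence $\Phi(L(N_k))$ is fine, so $W$ is flat by Lemma~\ref{lem_flat}.
\end{proof}

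\section{Proof of Theorem~\ref{thm_limits}}\label{sec5}

We first restate the theorem on the real line. Here $\psi$ is Gaussian, so $L$ is slow by Proposition~\ref{prop_L}. To a bounded measurable $F$ associate $f(k)=\int_{k-1}^kF(\Phi(x))\,dx$. Every bounded $f$ arises in this way. By \eqref{B}, \eqref{subst} and \eqref{K},
\begin{equation}\label{twosides}
\E^W_{n\leq N}f(n)=\ip{\rho_{\Phi(N)}}F,\qquad
\E^{W\circ L}_{n\leq N}f(\vartheta(n))=\ip{\rho_{\Lambda(N)}}{\psi*F}+o(1).
\end{equation}
If $F$ fades then $\psi*F\to0$ at $+\infty$, so (i) gives $\ip{\rho_{\Phi(N)}}F\to0$. By Lemma~\ref{lem_hump} and \eqref{M}, (i) thus implies that $W$ is tame. \emph{We assume for the rest of the section that $W$ is tame}, and use Lemma~\ref{lem_fine} freely.

Let $Z$ be the space of $F\in L^\infty(\R)$ with $\ip{\rho_U}F\to0$ as $U\to\infty$. Subtracting the constant $\ell$, we see that (i) says
\begin{equation}\label{Z}
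F\in Z\iff\psi*F\in Z\qquad\text{for all }F\in L^\infty(\R).
\end{equation}
With $B_\delta=\{u:w(u)\leq\delta V(u)\}$, condition \eqref{partflat} says
\begin{equation}\label{Bdelta}
\lim_{\delta\to0}\limsup_{U\to\infty}\int_{B_\delta\cap[0,U]}|\chi*\rho_U-\rho_U|=0 .
\end{equation}

We show that each of these is equivalent to a pair of conditions, one for the region where $V$ is steep and one for its complement. For $0<\eta<1$ put
\[
E_\eta=\{u\in\R:\chi*w(u)\geq\eta V(u)\},\qquad\kappa_\eta(u)=\min\{1,\eta\operatorname{dist}(u,E_\eta)\} .
\]
The set $E_\eta$ contains $(-\infty,0]$, and $\kappa_\eta$ is $\eta$-Lipschitz.

A \emph{local limit} is a limit in $L^1_{\mathrm{loc}}(\R)$ of functions $w_j=w(u_j+\cdot)/V(u_j)$ with $u_j\to\infty$. Every sequence $u_j\to\infty$ has a subsequence with a local limit. Indeed, on $[-R,R]$ the function $w_j$ is a bounded multiple of $\rho_{u_j+R}(u_j+\cdot)$, by \eqref{doubling}. By tameness, $\rho_U$ is close in norm to $\chi_\eps*\rho_U$, whose supremum and total variation are at most $1/\eps$. So $(w_j)$ is totally bounded in $L^1[-R,R]$. Note also that if $u_j$ stays within a bounded distance of some fixed $E_\eta$, then its local limits are non-zero, again by \eqref{doubling}.

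The two conditions are:
\begin{enumerate}[label=(\alph*)]
\item every non-zero local limit is positive almost everywhere;
\item $\lim_{\eta\to0}\limsup_{U\to\infty}\int\kappa_\eta\,|h*\rho_U-\rho_U|=0$, where $h$ is a probability density.
\end{enumerate}
We have $\|h*(\kappa_\eta\rho_U)-\kappa_\eta(h*\rho_U)\|\leq\int h(y)\min\{1,\eta|y|\}\,dy$, which tends to $0$ with $\eta$. So the integral in (b) may be replaced by $\|h*(\kappa_\eta\rho_U)-\kappa_\eta\rho_U\|$. By Lemma~\ref{lem_CD}, condition (b) does not depend on $h$. Theorem~\ref{thm_limits} follows from the next three lemmas.

\begin{lemma}
Condition \eqref{Bdelta} holds if and only if (a) and (b) hold.
\end{lemma}

\begin{proof}
Assume \eqref{Bdelta}, and let $v\neq0$ be a local limit. We may assume that $w_j\to v$ almost everywhere. Fix $R\in\N$ and $\delta>0$. For almost every $t$ with $v(t)=0$, we have $u_j+t\in B_\delta$ for all large $j$. Fatou's lemma with $U=u_j+R+1$ gives
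\[
\int_{[-R,R]\cap\{v=0\}}\chi*v\leq C^{R+1}\limsup_{U\to\infty}\int_{B_\delta\cap[0,U]}|\chi*\rho_U-\rho_U| .
\]
Letting $\delta\to0$, we see that $v>0$ almost everywhere on the non-empty open set $O=\{\chi*v>0\}$. Then $O$ contains every point at distance less than $1$ from $O$. Hence $O=\R$, which proves (a).

For (b), take $h=\chi$, fix $\eps,\delta\in(0,1)$, and let $\eta\leq\eps\delta/2$. We bound the integral of $|\chi*\rho_U-\rho_U|$ outside $E_\eta$. The points $u>U$ contribute at most $\eta V(U+1)/V(U)\leq C\eta$. The points of $B_\delta\cap[0,U]$ are controlled by \eqref{Bdelta}. At all remaining points,
\[
\chi_\eps*\rho_U\leq\frac1\eps\,\chi*\rho_U\leq\frac\eta{\eps\delta}\,\rho_U\leq\frac12\rho_U,
\]
so $|\chi*\rho_U-\rho_U|\leq\rho_U\leq2|\chi_\eps*\rho_U-\rho_U|$. Letting $U\to\infty$, then $\eta\to0$, and then $\eps,\delta\to0$ proves (b).

Conversely, assume (a) and (b). By (b), the contribution of $\{\kappa_\eta=1\}$ to \eqref{Bdelta} is small when $\eta$ is small, uniformly in $\delta$. Fix $\eta$, and let $J$ be the set of $m\in\N$ for which $[m,m+1]$ meets $\{\kappa_\eta<1\}$. Bounded intervals contribute $o(1)$, so we may assume that $J$ is infinite. All local limits along $J$ are positive almost everywhere. Compactness therefore gives
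\[
\lim_{\delta\to0}\ \limsup_{J\ni m\to\infty}|B_\delta\cap[m,m+1]|=0,\qquad
\liminf_{J\ni m\to\infty}\frac1{V(m)}\int_{m-1}^mw>0 .
\]
The second statement implies $\sum_{m\in J,\,m\leq U}V(m)=O_\eta(V(U))$. On $B_\delta\cap[m,m+1]$, with $\delta\leq1$, we have $|\chi*\rho_U-\rho_U|\leq C^2V(m)/V(U)$. Summing over $m\in J$ with $m\leq U$ and using the first statement, we obtain \eqref{Bdelta}.
\end{proof}

\begin{lemma}
Conditions (a) and (b) imply \eqref{Z}.
\end{lemma}

\begin{proof}
Let $|F|\leq1$, and suppose that one of $F$ and $\psi*F$, call it $H$, lies in $Z$. We must show that $G=F-\psi*F$ lies in $Z$.

Fix $\eta$, and let $u_j\to\infty$ with $\kappa_\eta(u_j)<1$. Pass to a subsequence along which $w_j\to v$ in $L^1_{\mathrm{loc}}$ and $F(u_j+\cdot)\to F_\infty$ weak-$*$. Then $v>0$ almost everywhere by (a), and $H(u_j+\cdot)$ tends weak-$*$ to a function $H_\infty\in\{F_\infty,\psi*F_\infty\}$. Since $H\in Z$, \eqref{doubling} gives
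\[
\int_\alpha^\beta H_\infty v=\lim_{j\to\infty}\frac1{V(u_j)}\int_{u_j+\alpha}^{u_j+\beta}Hw=0\qquad\text{for all }\alpha<\beta .
\]
Hence $H_\infty=0$. As $\widehat\psi$ has no zeros, Wiener's theorem shows that $F_\infty=0$ in both cases. It follows that, for every $\eps>0$, the function $(1-\kappa_\eta)(\chi_\eps*G)$ tends to $0$ at $+\infty$. Therefore
\begin{align*}
|\ip{\rho_U}G|&\leq2\|\chi_\eps*\rho_U-\rho_U\|+|\ip{\kappa_\eta\rho_U}{\chi_\eps*G}|+o(1)\\
&\leq2\|\chi_\eps*\rho_U-\rho_U\|+\|\psi*(\kappa_\eta\rho_U)-\kappa_\eta\rho_U\|+o(1).
\end{align*}
Let $U\to\infty$ and then $\eps,\eta\to0$, using tameness and (b).
\end{proof}

\begin{lemma}
If $\psi*F\in Z$ for every $F\in Z$, then (a) and (b) hold.
\end{lemma}

\begin{proof}
Suppose that a local limit $v\neq0$ along $(u_j)$ vanishes on a bounded set $S$ of positive measure. Passing to a subsequence, we may assume that $\int_{u_j+S}w\leq2^{-j}V(u_j)$. Let $F$ be the indicator function of $\bigcup_j(u_j+S)$. Each $\int_{u_j+S}\rho_U$ tends to $0$ as $U\to\infty$, and by \eqref{doubling} it is $O(2^{-j})$ uniformly in $U\geq1$. So $F\in Z$. On the other hand, $\psi*1_S>0$ everywhere, and for large $R\in\N$
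\[
\liminf_{j\to\infty}\ip{\rho_{u_j+R}}{\psi*F}\geq C^{-R}\int_{-R}^Rv\cdot(\psi*1_S)>0 .
\]
This contradiction proves (a).

Suppose that (b) fails. Then there are $c>0$ and arbitrarily small $\eta$ such that
\begin{equation}\label{fail}
\int\kappa_\eta|\psi*\rho_U-\rho_U|>c
\end{equation}
for arbitrarily large $U$. Fix $A\in\N$ with $\int_{|y|>A}\psi<c/16$. We claim that if $\eta$ is small enough and $U\geq1$ satisfies \eqref{fail}, then there is a real function $F$ with
\begin{equation}\label{block}
|F|\leq2,\qquad\Big|\int_0^uFw\Big|\leq2\sqrt\eta\,V(u)\quad(u>0),\qquad\ip{\rho_U}{\psi*F}>c/2 .
\end{equation}

Let $H=\kappa_\eta\operatorname{sign}(\psi*\rho_U-\rho_U)$, so that $\ip{\rho_U}{\psi*H-H}>c$. Choose points $b_i$, $i\in\Z$, with $b_0=U$ and $V(b_i)=(1+\sqrt\eta)^iV(U)$. The intervals $I_i=(b_{i-1},b_i]$ partition $(0,\infty)$. Choose $c_i\in[-1,1]$ with $\int_{I_i}Hw=c_i\int_{I_i}\kappa_\eta w$, and put
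\[
g=\kappa_\eta\sum_{i\in\Z}c_i1_{I_i},\qquad F=H-g .
\]
Then $|F|\leq2$ and $\int_{I_i}Fw=0$ for all $i$. This gives the second bound in \eqref{block}, and also $\ip{\rho_U}F=0$. Hence
\[
\ip{\rho_U}{\psi*F}=\ip{\rho_U}{\psi*F-F}>c-\ip{\rho_U}{|\psi*g-g|}.
\]
To bound the last term, let $u\in(0,U]$ and $Q=[u-A,u+A]$. If $Q$ contains no $b_i$, then $g$ is $\eta$-Lipschitz on $Q$. If $Q$ contains a point $b_i$ within distance $A$ of $E_\eta$, then $|g|\leq3A\eta$ on $Q$. In both cases $|\psi*g(u)-g(u)|\leq6A\eta+c/8$.

Every other $u$ lies in an interval $[b_i-A,b_i+A]$ that misses $E_\eta$ and has $b_i\leq U+A$. For $t\notin E_\eta$ we have $V(t+1)\leq(1+2\eta)V(t)$. So the integral of $w$ over such an interval is $O_A(\eta)V(b_i)$. Since $\sum_{b_i\leq U+A}V(b_i)\leq2\eta^{-1/2}C^AV(U)$, these intervals have total $\rho_U$-mass $O_{A,C}(\sqrt\eta)$. Thus $\ip{\rho_U}{|\psi*g-g|}<c/2$ for small $\eta$, which proves the claim.

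Now choose $\eta_j\to0$ and, inductively, $U_j$ and $F_j$ as in \eqref{block}. Writing $R_0=0$ and $R_j=U_j+A$, we take $U_j$ so large that $V(R_{j-1}+A)\leq2^{-j}V(U_j)$. Let $F=\sum_jF_j1_{(R_{j-1},R_j]}$. For $u\in(R_{j-1},R_j]$,
\[
\Big|\int_0^uFw\Big|\leq4\sqrt{\eta_j}\,V(u)+4\sum_{i<j}\sqrt{\eta_i}\,V(R_i)=o(V(u)),
\]
so $F\in Z$. On $(R_{j-1}+A,U_j]$ we have $|\psi*F-\psi*F_j|\leq c/4$. Hence $\ip{\rho_{U_j}}{\psi*F}\geq c/4-4\cdot2^{-j}$, and $\psi*F\notin Z$. This contradiction proves (b).
\end{proof}

\section{Proofs of Corollaries~\ref{cor_hardy} and~\ref{cor_ud}}\label{sec6}

It remains to evaluate our conditions for Hardy field weights and for weights in $\sW^*$. Let $\sigma(x)=\tau\sqrt x$ for large $x$, so that $\Phi(x)=2\sqrt x/\tau+O(1)$.

\begin{lemma}\label{lem_hardy}
Let $W$ be a Hardy field weight, and let $\lambda=\lim_{x\to\infty}\log W(x)/\Phi(x)\in[0,\infty]$.
\begin{enumerate}[label=(\roman*)]
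\item If $\lambda=0$, then $W$ is flat.
\item If $0<\lambda<\infty$, then $\rho_U=e_\lambda(\cdot-U)+o(1)$. The weight $W$ is tame and satisfies \eqref{partflat}, but is not flat.
\item If $\lambda=\infty$, then $\psi*\rho_U=\psi(\cdot-U)+o(1)$, and $W$ is not tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge the Hardy field so that it contains the real constants and $\sqrt x$. We first work with the Hardy field function itself. All the limits below exist, and L'H\^opital's rule gives $\sigma W'/W\to\lambda$.

Let $\lambda<\infty$. A second application of the rule gives $(\sigma W')'/W'\to\lambda$, so $\sigma W''/W'\to\lambda$. In particular, linear interpolation changes $W$ and $W'$ only by factors $1+o(1)$. It follows that $w(u)/V(u)\to\lambda$, and that $w(u+t)/w(u)\to e^{\lambda t}$ locally uniformly in $t$.

If $\lambda=0$, then $\chi*w\sim w$ and $V(U+1)\sim V(U)$, so $W$ is flat by \eqref{M}. If $0<\lambda<\infty$, then $\rho_U(U+\cdot)\to e_\lambda$ almost everywhere, and hence in norm by Scheff\'e's lemma. By \eqref{M}, $W$ is tame and not flat. For $\delta<\lambda$ the domain of integration in \eqref{partflat} stays bounded, so \eqref{partflat} holds.

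If $\lambda=\infty$, then $V(U-\eps)/V(U)\to0$ for every $\eps>0$. Interpolation does not affect this, since $\Phi(N)$ is fine. Thus \eqref{doubling} fails, and $\rho_U$ concentrates at $U$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_hardy}]
For (i), let $\alpha=\lim n\Delta^2W(n)/\Delta W(n)$. The value $\alpha=-\infty$ would make $W$ bounded. If $\alpha$ is finite, then $\Delta W(n-1)/\Delta W(n)=1+O(1/n)$. So $W$ has polynomial growth, $N\Delta W(N)=O(W(N))$, and $W'(y)=(1+O(\eps))W'(x)$ for $|y-x|\leq\eps x$ and large $x$. Hence $\osc(W,\eps x)=O(\eps)$, and $W$ is regular.

If $\alpha=+\infty$, then $W$ grows faster than every power. But a regular weight satisfies $W(ex)=O(W(x))$, by the proof of Lemma~\ref{lem_fine} applied to the densities $v_N$ in the proof of Proposition~\ref{prop_regular}. So $W$ is not regular. Now (i) follows from part~2 of Theorem~\ref{thm_main}.

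Statement (ii) follows from Lemma~\ref{lem_hardy} and part~3 of Theorem~\ref{thm_main}.

In (iii), $W$ is tame, so $W\circ L$ is regular by Lemma~\ref{lem_comp}. By \eqref{B} and \eqref{subst}, the left side of \eqref{C} is $\ip{K_\psi\nu_X}f+o(1)$ with $X=L(N)$. Lemmas~\ref{lem_straight} and~\ref{lem_hardy} and \eqref{K} give
\[
K_\psi\nu_X=(\psi*e_\lambda)^{[X]}+o(1),\qquad P\nu_X=e_\lambda^{[X]}+o(1).
\]
Both assertions follow. The limit is positive because $\psi*e_\lambda$ has mass on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_ud}]
Fix $m\neq0$, let $f(n)=e^{2\pi imx_n}$, and take $F$ as in \eqref{twosides}. If $\lambda=0$ in (i), then $W$ is flat and Theorem~\ref{thm_limits} applies.

In all other cases, \eqref{twosides} and Lemma~\ref{lem_hardy}, or \eqref{A} and Lemma~\ref{lem_straight}, show that the average of $f(\vartheta(n))$ equals $\ip{h(\cdot-\Lambda(N))}F+o(1)$, with $h=\psi*e_\lambda$ or $h=\psi$. Similarly, the $e^{\sqrt x}$-average of $f(n)$ equals $\ip{e_{\tau/2}(\cdot-\Phi(N))}F+o(1)$. The sequences $\Lambda(N)$ and $\Phi(N)$ are fine, and the Fourier transforms of these kernels have no zeros. By Wiener's Tauberian theorem, each of the two averages tends to $0$ if and only if $F$ fades.
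\end{proof}

Finally, we verify the claims about logarithmic averages made after Corollary~\ref{cor_ud}. The weights $n$ and $\log n$ are regular by the proof of Corollary~\ref{cor_hardy}(i). They satisfy \eqref{conc} for $L=\log\log$, because $L(N)-L(n)\leq\log(1/\eps)$ when $N^\eps\leq n\leq N$. The sequence $n^{1/3}$ is equidistributed by Fej\'er's theorem. It varies by $o(1)$ on $[x,x+\sqrt x]$, so the corresponding $F$ does not fade. Hence $\Omega(n)^{1/3}$ is not equidistributed with respect to logarithmic averages.

\end{document}
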